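\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corintro}[theoremintro]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{The Complexity of Computing the Gonality\\ of an Algebraic Curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}
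\maketitle

\begin{abstract}
The \emph{gonality} of an algebraic curve is the least degree of a non-constant map to the projective line. We show that computing it is NP-hard, for a curve given by a dense plane equation over $\Q$. Over finite fields the corresponding problem is NP-complete. On the other hand, gonality is fixed parameter tractable: for an equation of size $n$ over $\Q$, one can decide in time $k^{O(k)}n^{O(1)}$ whether the complex gonality is at most $k$.

We also locate the transition from easy to hard instances at the Castelnuovo--Severi bound. For prime $d$, deciding whether a curve of genus $g$ has a map of degree $d$ to the line takes polynomial time if $g>(d-1)^2$, and is NP-hard under the condition $g\geq d^{2-\varepsilon}$. A corollary of the reduction is that it is NP-hard to decide whether a curve over $\Q$ has infinitely many points of degree at most $d$.
\end{abstract}

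\section{Introduction}

\paragraph{Motivation} Bodewes, Bodlaender, Cornelissen and van der Wegen \cite{BBCW} showed that graphs of gonality two can be recognized in quasilinear time. Their starting point was the gonality of algebraic curves, which is bounded below by the gonality of a reduction graph. They pointed out that the problem for curves is decidable, but that no analysis of the running time was available. For graphs, they went on to ask whether gonality is fixed parameter tractable. In this paper we return to the problem for curves. We prove that it is NP-hard and fixed parameter tractable, and we determine how large the genus must be for maps of prime degree to be easy to find.

\paragraph{Gonality of curves} A \emph{curve} $C$ is smooth, projective and geometrically irreducible. As input to an algorithm, it is given by an absolutely irreducible polynomial $\Phi\in\Z[x,y]$ whose zero set is birational to $C$. The polynomial is written \emph{densely}, with coefficients in binary, so its degree is at most the input size $n$. In particular, our hardness results do not come from a succinct encoding of curves of exponential genus.

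For a field $K$ over which $C$ is defined, $\gon_K(C)$ is the least degree of a non-constant map $C\to\PP^1$ defined over $K$. We write $\gon(C)$ for the gonality over an algebraically closed field. A map of degree at least two is \emph{indecomposable} if, geometrically, it is not a composition of two maps of smaller degree.

\paragraph{Known results} Schicho, Schreyer and Weimann \cite{SSW} gave an algorithm for $\gon(C)$ based on the syzygies of the canonical curve, whose number is exponential in the genus. The gonality theorem of Ein and Lazarsfeld \cite{EL}, in the effective form due to Rathmann \cite{Rathmann}, expresses the condition $\gon(C)\leq k$ through ranks of matrices of size $n^{O(k)}$. This gives polynomial time for fixed $k$, with an exponent that grows with $k$. Over a finite field, the current algorithms enumerate divisors; see Derickx and Terao \cite{DT}, who describe this computation as a bottleneck in the study of points on modular curves (compare \cite{DvH,NO}).

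For graphs, Gijswijt, Smit and van der Wegen \cite{GSW} proved that computing gonality is NP-hard. This does not transfer to curves, because a curve can have much larger gonality than its reduction graph. We know of no earlier hardness result for the gonality of smooth curves.

\paragraph{Our results} The first result is a hardness theorem with a gap.

\begin{theoremintro}[=Theorem \ref{thm:hard}]\label{A}
Fix $\varepsilon>0$. Given a prime $d$ and a curve $C$ over $\Q$ of genus $g\geq d^{2-\varepsilon}$, it is NP-hard to distinguish the case that $C$ has a map of degree $d$ to $\PP^1$ defined over $\Q$ from the case that $\gon(C)>d+d^{1-\varepsilon}$.
\end{theoremintro}

Thus both $\gon(C)$ and $\gon_\Q(C)$ are NP-hard to compute. Under the generalized Riemann hypothesis, deciding $\gon(C)\leq k$ is in AM, a randomized version of NP (Remark \ref{rem:AM}), so this lower bound is close to exact. The next two results are deterministic algorithms.

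\begin{theoremintro}[=Theorem \ref{thm:fpt}]\label{B}
One can decide in time $k^{O(k)}n^{O(1)}$ whether a curve $C$ over $\Q$ satisfies $\gon(C)\leq k$.
\end{theoremintro}

\begin{theoremintro}[=Theorem \ref{thm:poly}]\label{C}
If a curve over $\Q$ of genus $g$ has an indecomposable map to $\PP^1$ of degree $d$ with $g>(d-1)^2$, then this map, and with it the gonality, can be computed in polynomial time.
\end{theoremintro}

The exponent in Theorem \ref{C} does not depend on $d$. The hypothesis $g>(d-1)^2$ is the one under which the Castelnuovo--Severi inequality makes the map unique. Together, Theorems \ref{A} and \ref{C} give a threshold.

\begin{corintro}[=Corollary \ref{cor:threshold}]
Given a prime $d$ and a curve over $\Q$ of genus $g$, consider the question whether the curve has a map of degree $d$ to $\PP^1$ over $\CC$. This problem is in P on instances with $g>(d-1)^2$. For every $\varepsilon>0$, it is NP-hard on instances with $g\geq d^{2-\varepsilon}$.
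\end{corintro}

The difficulty in Theorem \ref{A} is to write down a smooth curve that has a special pencil whenever a combinatorial problem has a solution, without knowing the solution. We first build a rational surface with this property, and then take a sufficiently ample curve on it. Pencils on the curve are controlled by the vector bundle method of Reider and Lazarsfeld \cite{Reider2,Laz}. The surface is a blow-up of a surface with a rigid anticanonical curve, of the kind used by Arbarello, Bruno, Farkas and Sacc\`a \cite{ABFS} to construct explicit Brill--Noether general curves. Encoding subset sums in the group law of a cubic is a known device in coding theory \cite{Cheng}.

For Theorem \ref{B}, we describe the functions of degree at most $k$ by equations on a Grassmannian that depends only on $k$. For Theorem \ref{C}, we interpolate a divisor on $C\times C$ and factor it, in the manner of list decoding \cite{GS}. The divisor classes involved are those studied by Vojta \cite{Vojta} and Kouvidakis \cite{Kou}.

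\paragraph{Application to finite fields} The reduction also works in large positive characteristic.

\begin{theoremintro}[=Theorem \ref{thm:finite}]
Given a finite field $K$, a curve $C$ over $K$ and an integer $k$, deciding whether $\gon_K(C)\leq k$ is NP-complete.
\end{theoremintro}

\paragraph{Relation to number theory} A main reason to compute gonality, also in \cite{BBCW}, is to prove that a curve has only finitely many points of bounded degree. This question is itself hard.

\begin{corintro}[=Corollary \ref{cor:points}]
Given a curve $C$ over $\Q$ and an integer $d$, it is NP-hard to decide whether $C$ has infinitely many points of degree at most $d$ over $\Q$. Computing the Clifford index of $C$ is NP-hard as well.
\end{corintro}

\section{Preliminaries}

\subsection{Computing with Curves}

Let $C$ be given by $\Phi\in\Z[x,y]$ of degree $\delta$. Then $g\leq(\delta-1)(\delta-2)/2$ and $\gon(C)\leq\delta$. We may assume that $\delta\geq3$. We write $\LL(D)$ for the Riemann--Roch space of a divisor $D$.

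A point $P$ of $C$ is \emph{regular} if $x$ and $y$ are finite at $P$ and $\Phi_y(P)\neq0$. At most $\delta^2$ points are not regular. For all but at most $\delta^2$ integers $c$, there is a regular point with $x(P)=c$, and it has degree at most $\delta$ over $\Q$.

We use that the following standard tasks take polynomial time in the bit model. Number fields are part of the input.
\begin{itemize}
\item[(P1)] Linear algebra, factorization of univariate polynomials, and adjoining a root, over a number field \cite{Chistov1}.
\item[(P2)] For polynomial equations in a \emph{bounded} number of variables: deciding whether a Boolean combination of them has a solution over the algebraic closure (over a number field or a finite field), and computing projections and irreducible components of zero sets (over a number field) \cite{Chistov1,CG}.
\item[(P3)] Computing the genus of $C$, and a basis of $\LL(D)$ for an effective divisor $D$ of polynomial degree that is supported on regular points and defined over a given number field.
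\end{itemize}
The last task is linear algebra on Puiseux expansions \cite{Coates}, and these can be computed in polynomial time \cite{Chistov2,Walsh}.

\subsection{Curves on Surfaces}

\begin{theorem}[Reider]\label{thm:reider}
Let $S$ be a smooth projective complex surface.
\begin{enumerate}
\item[\textup{(i)}] If $N$ is a divisor with $N^2\geq10$ and $N\cdot R\geq3$ for every irreducible curve $R\subset S$, then $K_S+N$ is very ample.
\item[\textup{(ii)}] If $C\subset S$ is a smooth ample curve with $\gon(C)<C^2/4$, then there is a divisor $F$ on $S$ with $h^0(F)\geq2$, $C\cdot F<C^2/2$ and $\gon(C)\geq F\cdot(C-F)$.
\end{enumerate}
\end{theorem}

Part (i) is in \cite{Reider1}. Part (ii) is in \cite{Reider2}, and a proof of this exact statement is given in \cite[Section 2.1]{SV}. Both parts are deduced from Bogomolov's instability theorem for bundles of rank two. By Shepherd-Barron \cite{SB}, that theorem holds on rational surfaces in every characteristic, and so do (i) and (ii). When we speak of a curve on a surface, we allow it to be singular unless stated otherwise.

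\begin{lemma}\label{lem:lower}
Let $C\subset S$ be a smooth ample curve and $0<\mu\leq C^2/4$. If $C\cdot F\geq\mu$ for every divisor $F$ with $h^0(F)\geq2$, then $\gon(C)\geq\mu-\mu^2/C^2$.
\end{lemma}

\begin{proof}
We may assume that $\gon(C)<C^2/4$. Take $F$ as in Theorem \ref{thm:reider}(ii) and put $\xi=C\cdot F$, so that $\mu\leq\xi<C^2/2$. The Hodge index theorem gives $F^2\leq\xi^2/C^2$. Hence $\gon(C)\geq\xi-\xi^2/C^2$, and this expression is increasing in $\xi$ for $\xi\leq C^2/2$.
\end{proof}

\subsection{The Zero Sum Problem}

An instance of \textsc{zero sum} consists of distinct non-zero integers $a_1,\dots,a_r$ and an integer $j$ with $2\leq j\leq r$. It is \emph{positive} if some $j$ of the $a_i$ sum to zero, and \emph{negative} if no non-empty subset of them sums to zero.

\begin{lemma}\label{lem:zerosum}
It is NP-hard to distinguish positive from negative instances.
\end{lemma}

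\begin{proof}
We use the usual reduction from \textsc{exact cover by 3-sets} \cite{GJ}. Let $\tau_1,\dots,\tau_{r-1}$ be distinct triples in $U=\{0,\dots,3(j-1)-1\}$, where $2\leq j\leq r$. Put $a_i=\sum_{v\in\tau_i}r^v$ for $i<r$, and $a_r=-\sum_{v\in U}r^v$. No carries occur when the $a_i$ with $i<r$ are added in base $r$. So the non-empty subsets with sum zero are those that consist of $a_r$ and an exact cover of $U$. Each of them has $j$ elements.
\end{proof}

\section{A Reduction from Zero Sum to Gonality}

In this section we prove the following theorem.

\begin{theorem}\label{thm:hard}
Fix $\varepsilon>0$. From an instance of \textsc{zero sum} one can compute in polynomial time a prime $d$ and a curve $C$ over $\Q$ of genus $g\geq d^{2-\varepsilon}$ with the following properties. If the instance is positive, then $C$ has a map of degree $d$ to $\PP^1$ defined over $\Q$. If it is negative, then $\gon(C)>d+d^{1-\varepsilon}$.
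\end{theorem}

\subsection*{The Surface}

Give the variables $s,t,x,y$ the weights $1,1,2,3$, and let
\[X\colon\quad 5y^2=x^3+st(s^4+t^4)\qquad\text{in }\PP(1,1,2,3).\]
The form $st(s^4+t^4)$ is squarefree, so $X$ is a smooth del Pezzo surface of degree one. We have $-K_X=\OO_X(1)$ and $h^0(\OO_X(i))=1+i(i+1)/2$. The anticanonical curves
\[J_0=\{s=0\}\qquad\text{and}\qquad\Sigma_0=\{t=0\}\]
meet transversally in a single point $o$, and $\OO_X(1)$ restricts to $\OO(o)$ on both.

Setting $t=1$, respectively $s=1$, identifies each of these curves with the cuspidal cubic $5y^2=x^3$, with $o$ at infinity. The coordinate $z=x/y$ identifies the smooth locus of this cubic with the additive group, and $z(o)=0$. A divisor $\sum n_iP_i$ on the smooth locus is principal if and only if
\begin{equation}\label{eq:group}
\textstyle\sum n_i=0\qquad\text{and}\qquad\sum n_i\,z(P_i)=0 .
\end{equation}

Let $p\in J_0$ be the point with $z(p)=1$, and let $p_i\in\Sigma_0$ be the point with $z(p_i)=a_i$. These are distinct rational points, different from $o$. Let $S$ be the blow-up of $X$ in $p,p_1,\dots,p_r$, with exceptional curves $E,E_1,\dots,E_r$. Write $H$ for the pullback of $\OO_X(1)$, and $J$ and $\Sigma$ for the strict transforms of $J_0$ and $\Sigma_0$. Then
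\[\textstyle J\sim H-E,\qquad \Sigma\sim H-\sum E_i,\qquad K_S\sim-J+\sum E_i,\]
and
\[J^2=0,\qquad J\cdot\Sigma=1,\qquad\Sigma^2=1-r,\qquad J\cdot E_i=0,\qquad\Sigma\cdot E_i=1 .\]
In particular, $J$ is nef. The coefficient $5$ in the equation of $X$ is there to make the next lemma true.

\begin{lemma}\label{lem:rigid}
The only irreducible curves $R$ on $S_\CC$ with $J\cdot R=0$ are $J,E_1,\dots,E_r$. Every effective divisor $R$ with $J\cdot R=0$ is a sum of these curves and has $h^0(R)=1$.
\end{lemma}

\begin{proof}
Let $R$ be another irreducible curve with $J\cdot R=0$. Then $R$ is disjoint from $J$, so $R\neq E$, and its image $R_0\subset X$ is a curve that meets $J_0$ only in $p$. Thus
\begin{equation}\label{eq:restrict}
\OO_X(R_0)|_{J_0}\cong\OO_{J_0}(cp),\qquad\text{where }c=R_0\cdot J_0=H\cdot R>0 .
\end{equation}

The substitution $y'=\sqrt5\,y$ identifies $X$ over $\overline\Q$ with the surface $X'\colon y'^2=x^3+st(s^4+t^4)$, which has good reduction at $5$. The group $\Pic(X'_\CC)=\Pic(X'_{\overline\Q})$ embeds in $H^2(X'_{\overline\Q},\Z_2(1))$. By smooth and proper base change, an inertia group at $5$ acts trivially on it.

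Restricting a divisor class to $J_0$ and summing the values of $z'=x/y'$ defines a homomorphism $\Pic(X'_{\overline\Q})\to\overline\Q$. It is Galois equivariant, so its image is fixed by inertia at $5$. By \eqref{eq:restrict}, the image contains $c/\sqrt5$. This is a contradiction.

The last statement follows because $J$ is nef and the classes of $J,E_1,\dots,E_r$ are linearly independent.
\end{proof}

By Bertrand's postulate, we can find a prime $d$ with
\[d\geq\max\{10r^2,(4r)^{1/\varepsilon}\}\]
that is polynomially bounded in $r$. Put
\[\nu=d-j+1,\qquad m=\lfloor\nu/r\rfloor,\qquad\mu=\nu+m-1 .\]
We have $m\geq d/r-2$. Hence $m\geq d/(2r)$, $m\geq4r+4$ and $\mu\geq d$. Our curve will lie in the class
\begin{align*}
L=K_S+\nu J+m\Sigma&\sim\textstyle(\nu-1)J+m\Sigma+\sum E_i\\
&\sim\textstyle\mu H-(\nu-1)E-(m-1)\sum E_i .
\end{align*}

\begin{lemma}\label{lem:ample}
The class $L$ is very ample, $L^2\geq m\mu$, and $K_S\cdot L\geq0$.
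\end{lemma}

\begin{proof}
Let $N=\nu J+m\Sigma$. Then $N\cdot J=N\cdot E_i=m$ and $N\cdot\Sigma=\nu+m(1-r)\geq m$. Every other irreducible curve $R$ has $J\cdot R\geq1$ by Lemma \ref{lem:rigid}, so $N\cdot R\geq\nu\geq m$. Also $N^2\geq\nu m\geq10$. By Theorem \ref{thm:reider}(i), $L$ is very ample. Since $r(m-1)\leq\nu-1$,
\[L^2=m^2+2m(\nu-1)-r(m-1)^2\geq m^2+m(\nu-1)=m\mu .\]
Finally, $K_S\cdot L=-m+r(m-1)\geq0$.
\end{proof}

\subsection*{Positive Instances}

Let $q\in J$ be the point with $z(q)=(1-j)z(p)$. It depends on $j$, but not on a solution of the instance.

\begin{lemma}\label{lem:yes}
Let $C\in|L|$ be a smooth curve over $\Q$ with $q\notin C$. If the instance is positive, then $C$ has a map of degree $d$ to $\PP^1$ defined over $\Q$.
\end{lemma}

\begin{proof}
Let $T$ be a set of $j$ indices with $\sum_{i\in T}a_i=0$. The forms of degree $j$ on $X$ with multiplicity at least $j-1$ at $p$ constitute a space of dimension at least
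\[1+\tfrac12j(j+1)-\tfrac12j(j-1)=j+1 .\]
Those that vanish on $\Sigma_0$ are $t$ times a section of $(j-1)J$, so by Lemma \ref{lem:rigid} they are the multiples of $ts^{j-1}$. Hence the space maps onto $H^0(\Sigma_0,\OO(j\,o))$, which has dimension $j$. By \eqref{eq:group}, it contains a form $G_T$, defined over $\Q$, whose divisor on $\Sigma_0$ is $\sum_{i\in T}p_i$.

Put $f=G_T/(ts^{j-1})$. Its divisor on $S$ is $D_0-D_\infty$, where
\[\textstyle D_\infty=\Sigma+(j-1)J+\sum_{i\notin T}E_i\]
and $D_0$ is effective and does not contain $\Sigma$. We have
\[D_\infty\cdot\Sigma=0,\qquad D_\infty\cdot J=1,\qquad D_\infty\cdot E_i=\begin{cases}1&\text{if }i\in T,\\0&\text{if }i\notin T.\end{cases}\]
So $D_0$ is disjoint from $\Sigma$. It therefore contains none of the curves $J$, $E_i$ and $C$, all of which meet $\Sigma$. It follows that $D_0$ is disjoint from $E_i$ for $i\notin T$, and that it meets $J$ in a single smooth point. This point is linearly equivalent to $j\,o-(j-1)p$ on $J$, so it is $q$.

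Thus $D_0\cap D_\infty=\{q\}$, and $D_0$ and $D_\infty$ cut out disjoint divisors on $C$. The degree of $f|_C$ is $L\cdot D_\infty=\nu-1+j=d$.
\end{proof}

\subsection*{Negative Instances}

\begin{lemma}\label{lem:no}
If the instance is negative, then $L\cdot F\geq\mu$ for every divisor $F$ on $S_\CC$ with $h^0(F)\geq2$.
\end{lemma}

\begin{proof}
Suppose that $L\cdot F<\mu$. Since $L$ is ample, we may remove the fixed part of $|F|$. Then $F$ is nef, so all terms in
\begin{equation}\label{eq:cost}
\textstyle L\cdot F=(\nu-1)\,J\cdot F+m\,\Sigma\cdot F+\sum E_i\cdot F
\end{equation}
are non-negative. By Lemma \ref{lem:rigid}, $J\cdot F\geq1$. Since $\mu=(\nu-1)+m$ and $\nu-1\geq m$, we must have $J\cdot F=1$ and $\Sigma\cdot F=0$.

Some member of $|F|$ passes through a given point of $\Sigma$, and therefore contains $\Sigma$. The residual divisor has intersection number zero with $J$. By Lemma \ref{lem:rigid},
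\[\textstyle F\sim\Sigma+aJ+\sum c_iE_i\qquad\text{with }a\geq0\text{ and }c_i\geq0 .\]
As $F\cdot E_i=1-c_i\geq0$, each $c_i$ is $0$ or $1$. With $T=\{i\mid c_i=0\}$, we find
\[\textstyle F\sim(a+1)H-aE-\sum_{i\in T}E_i .\]
A general member of $|F|$ does not contain $\Sigma$, so it is disjoint from $\Sigma$. Hence $(a+1)o-\sum_{i\in T}p_i$ is principal on $\Sigma\cong\Sigma_0$. By \eqref{eq:group}, $T$ is non-empty and $\sum_{i\in T}a_i=0$, so the instance is not negative.
\end{proof}

\subsection*{The Equation of the Curve}

It remains to choose a smooth member of $|L|$ deterministically and to find a plane equation for it.

\begin{lemma}\label{lem:equation}
In polynomial time one can compute an absolutely irreducible polynomial $\Phi\in\Z[t,x]$ whose zero set is birational over $\Q$ to a smooth curve $C\in|L|$ with $q\notin C$.
\end{lemma}

\begin{proof}
The space $W=H^0(S,L)$ consists of the forms of degree $\mu$ on $X$ with multiplicity at least $\nu-1$ at $p$ and at least $m-1$ at each $p_i$. This is a linear system of equations of polynomial size, so we can compute a basis $G_0,\dots,G_w$ over $\Q$. Put $G(\lambda)=\sum_a\lambda^aG_a$, and consider the six-parameter family
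\[G=c_1G(\lambda_1)+c_2G(\lambda_2)+c_3G(\lambda_3).\]
Call a parameter $(c,\lambda)$ \emph{good} if
\begin{enumerate}
\item[(i)] the zero scheme of $G$ is a smooth curve on $X\setminus\{p,p_1,\dots,p_r\}$;
\item[(ii)] the Taylor expansions of $G$ at $p$ and at the $p_i$ start with squarefree binary forms of degree $\nu-1$ and $m-1$, respectively;
\item[(iii)] $G(q)\neq0$.
\end{enumerate}
A good parameter gives a smooth curve $C\in|L|$ with $q\notin C$. It is connected because $L$ is ample.

We claim that for every linear surjection $\pi\colon W_\CC\to\CC^e$ with $e\leq3$, the parameters with $\pi(G)=0$ form a set of dimension at most $6-e$. A proper subspace of $\CC^e$ contains $\pi(G(\lambda))$ for only finitely many $\lambda$. So the triples $(\lambda_1,\lambda_2,\lambda_3)$ for which the three vectors $\pi(G(\lambda_i))$ have rank $\rho<e$ form a set of dimension at most $\rho$. For each of them, $c$ lies in a space of dimension $3-\rho$, which gives dimension at most $3\leq6-e$ in total. The triples of rank $e$ contribute dimension at most $3+(3-e)$. This proves the claim.

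Since $L$ is very ample, the failure of (i) at a given point is a condition $\pi(G)=0$ with $e=3$. The failure of (ii) at a given point of an exceptional curve is such a condition with $e=2$, and the failure of (iii) is one with $e=1$. In each case the point varies in dimension $e-1$. So the bad parameters form a set of dimension at most $5$.

This set is a union of $r+3$ projections of open subsets of varieties, each defined by equations of polynomial degree in at most ten variables. By B\'ezout's inequality \cite{Heintz}, it lies in a hypersurface of polynomially bounded degree $D$. The grid $\{0,\dots,D\}^6$ then contains a good parameter, and we find one by testing all grid points with (P2).

Let $C_0\subset X$ be the image of the resulting curve $C$, and let $\iota$ be the involution $y\mapsto-y$ of $X$. If $\iota(C_0)=C_0$, then $C_0$ has multiplicity $\nu-1$ at the two points $p$ and $\iota(p)$ of $J_0$. This gives $2(\nu-1)\leq C_0\cdot J_0=\mu$, which contradicts $\nu\geq2m$. So $C_0$ maps birationally onto its image in $X/\iota$. Set $s=1$ and write $G=A(t,x)+yB(t,x)$. The norm
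\[\Phi=5A^2-(x^3+t+t^5)B^2\]
pulls back to the reduced divisor $C_0+\iota(C_0)$, so it is a reduced equation of that image. Clearing denominators finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take $C$ from Lemma \ref{lem:equation}. By adjunction and Lemma \ref{lem:ample}, $2g-2\geq m\mu\geq d^2/(2r)$. Hence $g\geq d^2/(4r)\geq d^{2-\varepsilon}$.

For a positive instance we apply Lemma \ref{lem:yes}. For a negative instance, Lemmas \ref{lem:lower}, \ref{lem:ample} and \ref{lem:no} give $\gon(C)\geq\mu-\mu/m$. Since $\nu<(m+1)r$ and $m\geq r$, we have $\mu/m<r+2$. Therefore
\[\gon(C)>d-j+m-r-2\geq d+\frac m2\geq d+\frac d{4r}\geq d+d^{1-\varepsilon}.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:points}
For curves over $\Q$, it is NP-hard to decide whether there are infinitely many points of degree at most $d$, and it is NP-hard to compute the Clifford index.
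\end{corollary}

\begin{proof}
For a positive instance, the fibers over $\PP^1(\Q)$ of the map of degree $d$ contain infinitely many such points. Smith and Vogt \cite[Theorem 2]{SV} proved that a smooth ample curve $C$ on a smooth projective surface over $\Q$ with $h^1(\OO)=0$ has only finitely many points of degree less than $\min\{\gon_\Q(C),C^2/9\}$. Our surface $S$ is geometrically rational, and $C^2/9\geq md/9>d$. So for a negative instance there are finitely many points of degree at most $d$.

The Clifford index equals $\gon(C)-2$ or $\gon(C)-3$ \cite{CM}. The gonalities in the two cases differ by more than $m/2>1$, so it also separates them.
\end{proof}

\subsection*{Finite Fields}

A finite field is given by its characteristic and an irreducible polynomial over the prime field.

\begin{theorem}\label{thm:finite}
Given a finite field $K$, a curve $C$ over $K$ defined by a dense absolutely irreducible polynomial in $K[x,y]$, and an integer $k$, deciding whether $\gon_K(C)\leq k$ is NP-complete. Deciding whether $\gon(C)\leq k$ is NP-hard.
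\end{theorem}

\begin{proof}
We may assume that $k$ is at most the degree of the equation. An effective divisor $D$ over $K$ with $\deg D\leq k$ and $\dim\LL(D)\geq2$ is a certificate, and it can be checked in polynomial time \cite{Hess}. So the first problem is in NP.

For hardness, start from the triples of Lemma \ref{lem:zerosum}, and choose $d,\nu,m,\mu$ as before, with $\varepsilon=1$. Take a prime $\ell$ with $2d<\ell<4d$, so that $\mu<\ell$. Let $K=\FF_\ell(\theta)$ have degree $e>\max\{30,3j\}$ over $\FF_\ell$, where $e$ is polynomially bounded and $|K|$ exceeds the degree bound $D$ of Lemma \ref{lem:equation}. Such a field can be constructed deterministically in time polynomial in $\ell$ and $e$ \cite{Shoup}. Put
\[\textstyle a_i=\sum_{v\in\tau_i}\theta^v\quad(i<r),\qquad a_r=-\sum_{v\in U}\theta^v .\]
As $\ell>r$, the subsets with sum zero are the same as before. We use the same equation for $X$, which is smooth in characteristic $\ell$, but now we choose $p$ with $z(p)=\theta$.

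In place of Lemma \ref{lem:rigid} we use the following statement.
\begin{quote}
$(*)$ An irreducible curve $R\neq J,E_1,\dots,E_r$ on $S_{\overline K}$ with $J\cdot R=0$ satisfies $H\cdot R\geq\ell$ and $\Sigma\cdot R\geq1$.
\end{quote}
The Frobenius automorphism over $\FF_\ell$ acts on $\Pic(X_{\overline K})$ through an element of the Weyl group of type $E_8$, so its order is at most $30$. Hence the homomorphism $\Pic(X_{\overline K})\to\overline K$ given by restriction to $J_0$ takes values in a field of degree at most $30$ over $\FF_\ell$. By \eqref{eq:restrict}, this field contains $(H\cdot R)\theta$, so $\ell$ divides $H\cdot R$. Next, let $R_1$ be the image of $R$ on the blow-up of $X$ in $p$ alone, where the canonical class is $-J$. The Hodge index theorem gives $R_1^2\leq0$, so $R_1$ has arithmetic genus at most one. Its multiplicities at the $p_i$ are therefore at most two, and $\Sigma\cdot R\geq\ell-2r\geq1$. This proves $(*)$.

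Lemma \ref{lem:rigid} was used in three proofs. In Lemma \ref{lem:ample}, the curves in $(*)$ satisfy $N\cdot R\geq m$, as required. In Lemma \ref{lem:yes}, it was applied to divisors of $H$-degree $j-1<\ell$. In Lemma \ref{lem:no}, it was applied to subdivisors of members of $|F|$, and \eqref{eq:cost} gives
\[\textstyle H\cdot F=\Sigma\cdot F+\sum E_i\cdot F\leq L\cdot F<\mu<\ell .\]
As $H$ is nef, none of these divisors contains a curve as in $(*)$. So all three lemmas remain true.

Theorem \ref{thm:reider} holds on the rational surface $S_{\overline K}$. The proof of Lemma \ref{lem:equation} works over $\overline K$, with any $D+1$ elements of $K$ as the grid. We obtain $\gon_K(C)\leq d$ for positive instances and $\gon(C)>d$ for negative ones.
\end{proof}

\section{An Algorithm for Bounded Gonality}

From now on, all curves are defined over $\Q$.

\begin{theorem}\label{thm:fpt}
There is a deterministic algorithm that, given a curve $C$ by an equation of size $n$ and an integer $k$, decides in time $k^{O(k)}n^{O(1)}$ whether $\gon(C)\leq k$.
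\end{theorem}

We may assume that $2\leq k\leq\delta$. For a point $P$, let $V_P$ be the space $\LL(eP)$ of dimension exactly $k+1$. By Riemann--Roch it exists, with $e\leq g+k$. These small spaces suffice to test the degree of a function.

\begin{lemma}\label{lem:test}
Let $f$ be a non-constant function on $C_\CC$. If $\deg f\leq k$, then $f$ is a quotient of two elements of $V_P$ for every point $P$. If $\deg f>k$, this holds for at most $g(g+k)^2$ points $P$.
\end{lemma}

\begin{proof}
Let $A$ be the divisor of poles of $f$. Then $V_P\cap f^{-1}V_P=\LL(eP-A)$, and $f$ is a quotient of two elements of $V_P$ if and only if this space is non-zero. Its dimension is at least $k+1-\deg A$, which proves the first statement.

Now let $\deg A>k$, and fix an effective divisor $A'\leq A$ of degree $k+1$. If $\LL(eP-A)\neq0$, then $\LL((g+k)P-A')\neq0$. The divisor $(g+k)P-A'$ has degree $g-1$, so Riemann--Roch gives
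\[\LL(K_C+A'-(g+k)P)\neq0 .\]
Since $\dim\LL(K_C+A')=g+k$, the point $P$ is an inflection point of $|K_C+A'|$. By the Pl\"ucker formula, the number of such points is at most
\[(g+k)\bigl((2g-1+k)+(g+k-1)(g-1)\bigr)=g(g+k)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fpt}]
\textsc{Step 1.} Put $w=g(g+k)^2$. Choose regular points $P_0,\dots,P_w$ whose $x$-coordinates are distinct small integers. Let $K_0=\Q(P_0)$ and $K_i=K_0(P_i)$. By (P3), we compute a basis of $V_i=V_{P_i}$ over $K_i$. Each of these fields has degree at most $\delta^2$, and we never form their compositum.

By Lemma \ref{lem:test}, $\gon(C)\leq k$ if and only if there are linearly independent $u,v\in V_0\otimes\CC$ such that, for every $i$, the linear map
\begin{equation}\label{eq:map}
V_i\oplus V_i\to V_0V_i,\qquad(u',v')\mapsto vu'-uv'
\end{equation}
has a non-zero kernel over $\CC$. Here $V_0V_i$ is the span of the products.

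\medskip\noindent\textsc{Step 2.} The matrix of \eqref{eq:map} has $2k+2$ columns and at most $(k+1)^2$ rows. Its entries are linear forms in the $2k+2$ coordinates of $u$ and $v$. We compute its $k^{O(k)}$ minors of size $2k+2$. They have bidegree $(k+1,k+1)$. They are invariant under the action of $\mathrm{SL}_2$ on the pair $(u,v)$, since this action amounts to column operations of determinant one.

Let $R_a$ be the space of invariant forms of bidegree $(a,a)$. It equals $H^0(\mathrm{Gr},\OO(a))$, where $\mathrm{Gr}$ is the Grassmannian of two-dimensional subspaces of $V_0$. A basis of $R_a$ is found by linear algebra, as the kernel of the operator $\sum_bu_b\,\partial/\partial v_b$.

Expand the minors belonging to $P_i$ in a basis of $K_i$ over $K_0$, and let $W\subseteq R_{k+1}$ be the $K_0$-span of all forms obtained in this way. The vanishing of $W$ expresses the condition of Step 1 for the $P_i$ and all their conjugates over $K_0$. By Lemma \ref{lem:test}, $\gon(C)\leq k$ if and only if $W$ has a common zero on $\mathrm{Gr}$.

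\medskip\noindent\textsc{Step 3.} Put $D=k+1$ and $N=\dim\mathrm{Gr}=2k-2$. We claim that $W$ has no common zero if and only if the multiplication map
\begin{equation}\label{eq:mult}
W\otimes R_{ND}\to R_{(N+1)D}
\end{equation}
is surjective. A common zero clearly prevents surjectivity. If there is none, then the Koszul complex
\[\textstyle\cdots\to\bigwedge^2W\otimes\OO((N-1)D)\to W\otimes\OO(ND)\to\OO((N+1)D)\to0\]
is exact. The groups $H^i(\mathrm{Gr},\OO((N-i)D))$ vanish for $1\leq i\leq N$ by Kodaira's theorem, and for $i>N$ by dimension. So \eqref{eq:mult} is surjective.

The spaces in \eqref{eq:mult} consist of forms of degree $O(k^2)$ in $2k+2$ variables, so they have dimension $k^{O(k)}$. The matrix of \eqref{eq:mult} over $K_0$ has total size $k^{O(k)}n^{O(1)}$. Computing its rank decides the question.
\end{proof}

\begin{remark}\label{rem:AM}
Step 1 also reduces the problem, in time polynomial in $n$, to the solvability over $\CC$ of a system of polynomial equations with integer coefficients. The unknowns are generators of the fields $K_i$, the coordinates of $u$ and $v$, one kernel vector for each $i$, and auxiliary variables that express independence and non-vanishing. By Koiran's theorem \cite{Koiran}, deciding $\gon(C)\leq k$ is therefore in AM under the generalized Riemann hypothesis.
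\end{remark}

\section{An Algorithm for Large Genus}

In this section $C$ has genus $g\geq2$, and $k$ is the largest integer with $(k-1)^2<g$.

\begin{theorem}\label{thm:poly}
There is a deterministic polynomial time algorithm that, given $C$, either reports failure or returns a non-constant function of degree at most $k$ together with its degree. If $C_\CC$ has an indecomposable map $f$ to $\PP^1$ of degree at most $k$, then the algorithm returns $f$ up to an automorphism of $\PP^1$, and $\gon(C)=\deg f$.
\end{theorem}

For a non-constant function $f$, consider the correspondence
\[Z_f=\{(P,P')\mid f(P)=f(P')\}\subset C\times C .\]
It is a reduced divisor $\Delta+Y_f$, where $\Delta$ is the diagonal. We first find a component of $Y_f$, and then use it to trace out a fiber of $f$.

\subsection*{An Auxiliary Divisor}

\begin{lemma}\label{lem:aux}
In polynomial time one can compute $\Theta\in\Q[x,y,x',y']$, not identically zero on $C\times C$, with the following property. For every function $f$ on $C_\CC$ with $2\leq\deg f\leq k$, the polynomial $\Theta$ vanishes on an irreducible component of $Y_f$.
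\end{lemma}

\begin{proof}
Put $\lambda=g/(k-1)$. Then $\lambda\leq g$ and
\[\lambda^2-g=\frac{g}{(k-1)^2}\bigl(g-(k-1)^2\bigr)>1 .\]
Let $b=2(g+1)\delta^2$. Let $N$ be the largest integer for which $a=N\delta$ satisfies $a<(1+\lambda)b$. Let $M$ be the pullback of $\OO_{\PP^2}(N)$ to $C$, which has degree $a$. The polynomials of degree at most $N$ modulo $\Phi$ form a subspace $V\subseteq H^0(C,M)$, with
\[\dim V=a+1-\tfrac12(\delta-1)(\delta-2)\geq(1+\lambda)b-\delta^2 .\]
As $b\geq2(1+\lambda)\delta^2$, it follows that $\dim(V\otimes V)\geq((1+\lambda)^2-1)b^2$.

The conormal bundle of $\Delta$ is $K_C$. So the number of linear conditions for a section of $M\boxtimes M$ to vanish to order $b$ along $\Delta$ is at most
\[\sum_{i=0}^{b-1}h^0(M^2\otimes K_C^i)\leq2ab+(g-1)b^2<(2\lambda+g+1)b^2<\bigl((1+\lambda)^2-1\bigr)b^2 .\]
Hence some non-zero $\Theta\in V\otimes V$ vanishes to order $b$ along $\Delta$. To compute it, let $\partial=\Phi_y\partial_x-\Phi_x\partial_y$ act on the first pair of variables. The conditions are $(\partial^i\Theta)(x,y,x,y)\equiv0\pmod\Phi$ for $0\leq i<b$. This is a linear system over $\Q$ of polynomial size.

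Write the divisor of the section $\Theta$ as $b\Delta+\Gamma$, with $\Gamma$ effective. Let $d=\deg f$, and let $F_1,F_2$ be the classes of the fibers of the two projections of $C\times C$. Numerically, $\Gamma\equiv a(F_1+F_2)-b\Delta$ and $Y_f\equiv d(F_1+F_2)-\Delta$. Since $\Delta^2=2-2g$,
\[\Gamma\cdot Y_f=2a(d-1)-b(2g-2+2d)=2(d-1)\Bigl(a-b\bigl(1+\tfrac g{d-1}\bigr)\Bigr)<0 .\]
So $\Gamma$ and $Y_f$ have a common component.
\end{proof}

\subsection*{Heights along a Correspondence}

We will follow a correspondence for up to $k$ steps, and we must show that the numbers stay of polynomial size. Let $h$ be the absolute logarithmic Weil height. The next lemma is a simple form of the quasi-equivalence of heights; see \cite{Habegger} for a sharper one.

\begin{lemma}\label{lem:height}
Let $\Psi\in\Z[u,v]$ be irreducible over $\Q$, with $\deg_u\Psi=\deg_v\Psi=e\geq1$. There is a number $c$, polynomially bounded in $k$ and the size of $\Psi$, such that all but at most $c$ zeros $(\alpha,\beta)\in\overline\Q^2$ of $\Psi$ satisfy
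\[h(\beta)\leq\frac k{k-1}\,h(\alpha)+c .\]
\end{lemma}

\begin{proof}
Put $\tau=ek$. Consider the equation $Av^\tau-B=Q\Psi$, where $A$ and $B$ have bidegree at most $(\tau,e-1)$ and $Q$ has bidegree at most $(\tau-e,\tau-1)$. It consists of $(\tau+1)(\tau+e)$ homogeneous linear equations in
\[2e(\tau+1)+\tau(\tau-e+1)=(\tau+1)(\tau+e)+e\]
unknowns. By Cramer's rule it has a non-zero integer solution of polynomial size. We have $A\neq0$, since otherwise $\Psi$ divides $B$, which forces $B=Q=0$. As $\deg_vA<e$, the polynomials $A$ and $\Psi$ are coprime, so they have polynomially many common zeros.

At any other zero of $\Psi$ we have $\beta^\tau=B(\alpha,\beta)/A(\alpha,\beta)$. Hence
\[\tau h(\beta)\leq\tau h(\alpha)+(e-1)h(\beta)+\log\max\{\|A\|_1,\|B\|_1\},\]
where $\|\cdot\|_1$ is the sum of the absolute values of the coefficients. The lemma follows, as $\tau/(\tau-e)=k/(k-1)$.
\end{proof}

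\subsection*{The Algorithm}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
\textsc{Step 1.} Compute $\Theta$ as in Lemma \ref{lem:aux}. By (P2), compute the $\Q$-irreducible components of the affine curve $\Phi(x,y)=\Phi(x',y')=\Theta=0$.

\medskip\noindent\textsc{Step 2.} For each component $Y$, and for each integer $c_0$ with $0\leq c_0\leq B_1$ that is the $x$-coordinate of a regular point, choose such a point $P$ and run the following trial.

Start with $D=\{P\}$. Whenever one entry of a pair $(P',P'')\in Y$ lies in $D$, add the other entry to $D$. We store $D$ as a set of closed points over $\Q(P)$, each described by the minimal polynomial of $x$ over $\Q(P)$ and that of $y$ over $\Q(P)(x)$. Abandon the trial if $D$ acquires a non-regular point or more than $k$ geometric points. If $D$ stabilizes, compute $\LL(D)$. If this space contains a non-constant function, record one, together with its degree. Each trial is stopped after $B_2$ bit operations. The polynomial bounds $B_1$ and $B_2$ are determined below.

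\medskip\noindent\textsc{Step 3.} Return a recorded function of least degree, or report failure if there is none.

\medskip
The algorithm takes polynomial time, and every recorded function has degree at most $k$. Now let $f$ be indecomposable of degree $d\leq k$, and let $f'$ be any non-constant function of degree at most $k$. The field $\CC(f,f')$ is either $\CC(f)$ or $\CC(C)$. In the second case, the Castelnuovo--Severi inequality would give $g\leq(k-1)^2$. So $f'\in\CC(f)$. It follows that $\gon(C)=d$, and that $f$ is the only function of degree $d$ up to automorphisms of $\PP^1$. Thus it suffices to show that some trial finishes with $D$ equal to a fiber of $f$.

By uniqueness, $Y_f$ is defined over $\Q$. By Lemma \ref{lem:aux}, one of the components $Y$ of Step 1 is the affine image of a union $Y'$ of geometric components of $Y_f$. On each unramified fiber of $f$, the correspondence $Y'$ induces a directed graph with at least one edge and no loops. This graph is invariant under the monodromy group of $f$, which is primitive because $f$ is indecomposable. The connected components of the graph are blocks for this group, so the graph is connected.

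By transitivity, all in-degrees and out-degrees in the graph are equal. So the two projections $Y'\to C$ have the same degree, and therefore $x$ and $x'$ have the same degree on $Y'$. The image of $Y$ in the $(x,x')$-plane is thus defined by an irreducible polynomial $\Psi$ with equal partial degrees. By (P2), $\Psi$ has polynomial size. We apply Lemma \ref{lem:height} to $\Psi$ and to its transpose.

Call a fiber of $f$ \emph{bad} if it is ramified, contains a non-regular point, or contains a point whose $x$-coordinate occurs in an exceptional zero of Lemma \ref{lem:height}. There are polynomially many bad fibers, and each has at most $k$ points. So for a suitable polynomial $B_1$, some trial uses $Y$ and a point $P$ whose fiber is not bad. Without the time limit, this trial ends with $D$ equal to that fiber.

The fiber is stable under automorphisms of $\CC$ that fix $\Q(P)$, so each of its points $P'$ has degree at most $k$ over $\Q(P)$. Moreover, $P'$ is joined to $P$ by a path with at most $k-1$ edges. Since $(k/(k-1))^{k-1}<3$, Lemma \ref{lem:height} gives
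\[h(x(P'))\leq3\bigl(h(c_0)+kc\bigr).\]
The height of $y(P')$ is then polynomially bounded too, as it is a root of the non-zero polynomial $\Phi(x(P'),y)$. So all points that occur in the trial have descriptions of polynomial size. By (P1)--(P3), the trial finishes within a polynomial number $B_2$ of operations.
\end{proof}

\begin{remark}
Suppose that $C_\CC$ has no map of degree at least two onto a curve of positive genus; for example, its Jacobian may be simple. Then a map of degree $\gon(C)$ is indecomposable. For such curves, Theorem \ref{thm:poly} either computes the gonality or shows that it is at least $\sqrt g+1$.
\end{remark}

\begin{corollary}\label{cor:threshold}
For prime $d$, deciding whether a curve of genus $g$ has a map of degree $d$ to $\PP^1$ over $\CC$ is in P on instances with $g>(d-1)^2$. For every $\varepsilon>0$, it is NP-hard on instances with $g\geq d^{2-\varepsilon}$.
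\end{corollary}

\begin{proof}
A map of prime degree is indecomposable. So if $g>(d-1)^2$, such a map exists if and only if the algorithm of Theorem \ref{thm:poly} returns a function of degree $d$. The second statement follows from Theorem \ref{thm:hard} and Lemma \ref{lem:zerosum}.
\end{proof}

\section{Conclusion}

The gonality of an algebraic curve is NP-hard to compute and fixed parameter tractable. For maps of prime degree $d$, the problem passes from NP-hard to polynomial time when the genus reaches $d^{2-o(1)}$.

The following questions are not answered here. (a) Is it NP-hard to approximate the gonality of a curve within some constant factor? The gap in Theorem \ref{A} is additive. (b) Can the factor $k^{O(k)}$ in Theorem \ref{B} be lowered to $2^{O(k)}$? (c) Does Theorem \ref{thm:finite} hold over a fixed finite field? (d) Is deciding $\gon(C)\leq k$ as hard as solving arbitrary systems of polynomial equations over $\CC$?

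\begin{thebibliography}{99}\small

\bibitem{ABFS} E.~Arbarello, A.~Bruno, G.~Farkas and G.~Sacc\`a, Explicit Brill--Noether--Petri general curves, \emph{Comment. Math. Helv.} 91 (2016).

\bibitem{BBCW} J.~M.~Bodewes, H.~L.~Bodlaender, G.~Cornelissen and M.~van der Wegen, Recognizing hyperelliptic graphs in polynomial time, arXiv:1706.05670.

\bibitem{Cheng} Q.~Cheng, Hard problems of algebraic geometry codes, \emph{IEEE Trans. Inform. Theory} 54 (2008).

\bibitem{Chistov1} A.~L.~Chistov, Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time, \emph{J. Soviet Math.} 34 (1986).

\bibitem{Chistov2} A.~L.~Chistov, Polynomial complexity of the Newton--Puiseux algorithm, in \emph{Mathematical Foundations of Computer Science 1986}, Springer, 247--255.

\bibitem{CG} A.~L.~Chistov and D.~Yu.~Grigoriev, Complexity of quantifier elimination in the theory of algebraically closed fields, in \emph{Mathematical Foundations of Computer Science 1984}, Springer.

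\bibitem{Coates} J.~Coates, Construction of rational functions on a curve, \emph{Proc. Cambridge Philos. Soc.} 68 (1970).

\bibitem{CM} M.~Coppens and G.~Martens, Secant spaces and Clifford's theorem, \emph{Compositio Math.} 78 (1991).

\bibitem{DT} M.~Derickx and K.~Terao, Computing class groups and gonalities of algebraic curves over finite fields, arXiv:2602.17417.

\bibitem{DvH} M.~Derickx and M.~van Hoeij, Gonality of the modular curve $X_1(N)$, \emph{J. Algebra} 417 (2014), 52--71.

\bibitem{EL} L.~Ein and R.~Lazarsfeld, The gonality conjecture on syzygies of algebraic curves of large degree, \emph{Publ. Math. IH\'ES} 122 (2015).

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{GSW} D.~Gijswijt, H.~Smit and M.~van der Wegen, Computing graph gonality is hard, \emph{Discrete Appl. Math.} 287 (2020), 134--149.

\bibitem{GS} V.~Guruswami and M.~Sudan, Improved decoding of Reed--Solomon and algebraic-geometry codes, \emph{IEEE Trans. Inform. Theory} 45 (1999).

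\bibitem{Habegger} P.~Habegger, Quasi-equivalence of heights and Runge's theorem, in \emph{Number Theory -- Diophantine Problems, Uniform Distribution and Applications}, Springer, 2017.

\bibitem{Heintz} J.~Heintz, Definability and fast quantifier elimination in algebraically closed fields, \emph{Theoret. Comput. Sci.} 24 (1983).

\bibitem{Hess} F.~Hess, Computing Riemann--Roch spaces in algebraic function fields and related topics, \emph{J. Symbolic Comput.} 33 (2002).

\bibitem{Koiran} P.~Koiran, Hilbert's Nullstellensatz is in the polynomial hierarchy, \emph{J. Complexity} 12 (1996); revised version in DIMACS Technical Report 96-27.

\bibitem{Kou} A.~Kouvidakis, Divisors on symmetric products of curves, \emph{Trans. Amer. Math. Soc.} 337 (1993).

\bibitem{Laz} R.~Lazarsfeld, Lectures on linear series, in \emph{Complex Algebraic Geometry}, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997.

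\bibitem{NO} F.~Najman and P.~Orli\'c, Gonality of the modular curve $X_0(N)$, \emph{Math. Comp.} 93 (2024), 863--886.

\bibitem{Rathmann} J.~Rathmann, An effective bound for the gonality conjecture, preprint, 2016.

\bibitem{Reider1} I.~Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, \emph{Ann. of Math.} 127 (1988).

\bibitem{Reider2} I.~Reider, Some applications of Bogomolov's theorem, in \emph{Problems in the Theory of Surfaces and their Classification (Cortona, 1988)}, Academic Press, 1991.

\bibitem{SSW} J.~Schicho, F.-O.~Schreyer and M.~Weimann, Computational aspects of gonal maps and radical parametrization of curves, arXiv:1304.2551.

\bibitem{SB} N.~I.~Shepherd-Barron, Unstable vector bundles and linear systems on surfaces in characteristic $p$, \emph{Invent. Math.} 106 (1991).

\bibitem{Shoup} V.~Shoup, New algorithms for finding irreducible polynomials over finite fields, \emph{Math. Comp.} 54 (1990).

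\bibitem{SV} G.~Smith and I.~Vogt, Low degree points on curves, \emph{Int. Math. Res. Not.} (2022), no.~1, 422--445.

\bibitem{Vojta} P.~Vojta, Mordell's conjecture over function fields, \emph{Invent. Math.} 98 (1989).

\bibitem{Walsh} P.~G.~Walsh, A polynomial-time complexity bound for the computation of the singular part of a Puiseux expansion of an algebraic function, \emph{Math. Comp.} 69 (2000).

\end{thebibliography}
\end{document}
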